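\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}

\begin{document}
\title{The least violation of causality in discrete-time quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how closely a free Dirac particle can respect the light cone when time is
discrete. Consider any stable analytic scheme whose massless dispersion law is not
exact. This includes every such lattice scheme in two or more dimensions. As the
time step tends to zero, the largest probability of leaving the cone is
asymptotically at least a universal constant. This constant is the top eigenvalue
of the Airy kernel, about $3\%$, and it is optimal. For periodic and rational
functions of the Hamiltonian we find the limiting probability exactly.
\end{abstract}

\maketitle

\section{Introduction}

A constant of nature usually enters a theory together with a prohibition. Planck's
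constant limits the sharpness with which conjugate quantities can be prepared, and
the speed of light limits the region that a disturbance can reach. If a fundamental
time $\tau$ is to join these constants, one must ask whether the older prohibitions
survive. One might expect the probability of any violation to vanish with $\tau$.
For the light cone this is false, once all initial states are admitted.

Discrete time has been proposed by Caldirola (see \cite{FR}) and Lee \cite{LE}, and
it is built into finite-element equations \cite{BMS} and quantum walks
\cite{BB,ANF}. Bruce \cite{BR} replaced the time derivative by differences with
complex steps and studied two modified Hamiltonians for a free relativistic
particle. The first has group velocities above $c$, while those of the second never
exceed $c$. Mlodinow and Brun \cite{MB} found superluminal group velocities in a
lattice model.

The group velocity does not settle the question of causality. Heller et al.\
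\cite{HE} showed that an analytic dispersion law with unit slope at the origin is
compatible with microcausality only if it is exactly linear. Creminelli et al.\
\cite{CMM} and Pajer and Salehian \cite{PS} have recently sharpened the constraints
for other slopes. These results detect a violation without giving its probability.
Cedzich et al.\ \cite{CJW} and Sigal and Wu \cite{SW} bound the probability from
above, away from the edge of a cone. Fritz \cite{FZ} proved that a classical
particle on a periodic graph cannot have an isotropic set of velocities, and asked
for a quantum version.

Our purpose is to find the smallest violation that discrete time allows. The
underlying postulate is that a fixed time $t$ is covered by $n$ identical linear,
translation invariant steps, none of which increases the norm. Let $L_n$ be the
supremum of the probability of leaving the light cone. We shall show that, unless
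the massless dispersion law is exact,
\begin{equation}
\liminf_{n\to\infty}L_n\ \ge\ \lambda_*,\qquad 0.0296<\lambda_*<0.0307,
\label{main}
\end{equation}
where $\lambda_*$ is the top eigenvalue of the Airy kernel on $(0,\infty)$. The
bound holds for every mass and dimension. It gives a quantum version of Fritz's
theorem for lattices with a Dirac cone.

We then compute $\lim L_n$ for all periodic analytic and all rational functions of
the Hamiltonian. The limit is $\lambda_*$ for Bruce's second model, so (\ref{main})
is sharp, and it is $1$ for his first. Finally we show that a smooth function of
the Hamiltonian that is accurate to all orders, but not exact, has
$\limsup L_n\ge1/4$.

Several ingredients are borrowed. The limiting profiles $\exp(-z\kappa^q)$ are
familiar from difference schemes \cite{TH,RS}. The Airy kernel is known from random
matrices \cite{TW} and from fronts of free fermions \cite{ER}. Maximizing a
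forbidden probability over all states is the point of view of quantum backflow
\cite{BM}.

\section{Continuous time evolution}

We put $\hbar=c=1$. The square-root Hamiltonian of Ref.~\cite{BR} leaks out of the
light cone already in continuous time \cite{HG,EM}. To isolate the effect of the
time step we use the Dirac Hamiltonian, which has the same positive-energy branch:
\begin{equation}
H=\boldsymbol\alpha\cdot{\bf p}+\beta m\qquad\text{on }L^2(\mathbb R^d;\mathbb C^N).
\end{equation}
Here $d\ge1$, $m\ge0$, and $\alpha_1,\dots,\alpha_d,\beta$ are anticommuting
Hermitian matrices with square $1$. For $d\ge2$ the Weyl equation is included by
omitting all mass terms. Let $1_A$ be the projection on a Borel set $A$. The exact
evolution has unit propagation speed \cite{TL},
\begin{equation}
1_B\,e^{-isH}\,1_A=0\qquad\text{if }\operatorname{dist}(A,B)>|s|.
\label{fps}
\end{equation}
Fix $t>0$. For an operator $S$ representing the evolution over the time $t$, define
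\begin{equation}
L(S)=\sup\{\|1_BS1_A\|^2:\ \operatorname{dist}(A,B)>t\}.
\end{equation}
This is the supremum of the probability of finding the particle in a region that
light from its initial support cannot reach. Clearly $L(e^{-itH})=0$.

Upper bounds on $L$ will come from approximation theory. We say that the function
$e^{-is\omega}$ of $\omega$ has frequency $s$. Let ${\cal B}_n$ be the space of
bounded continuous functions with all frequencies in $[-n,n]$, and let $E_n(f)$ be
the uniform distance from $f$ to ${\cal B}_n$. With $\tau=t/n$,
\begin{equation}
L(f(\tau H))\le E_n(f)^2 .
\label{up}
\end{equation}
The argument is that of Cheeger, Gromov and Taylor \cite{CGT}. Take
$G\in{\cal B}_n$ and a Schwartz function $\varphi\in{\cal B}_1$ with
$\varphi(0)=1$. Then $G(\tau H)\varphi(\epsilon\tau H)$ is an integral of
$e^{-isH}$ over $|s|\le t+\epsilon\tau$. Letting $\epsilon\to0$ in (\ref{fps})
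gives $1_BG(\tau H)1_A=0$ for $\operatorname{dist}(A,B)>t$, and (\ref{up})
follows. We shall also use the Akhiezer--Krein--Favard inequality \cite{AK}: if
$f$ has bounded derivatives up to order $l\ge1$, then
\begin{equation}
E_n(f)\le\pi n^{-l}\|f^{(l)}\|_\infty .
\label{fav}
\end{equation}

Lower bounds will come from one dimension. For a bounded scalar or matrix function
$u$ on the line, and $p=-i\,d/dx$, put
\begin{equation}
[u]=\|1_{x>0}\,u(p)\,1_{x<0}\|\le\|u\|_\infty .
\end{equation}
This seminorm is unchanged by $u(k)\mapsto u(ak+b)$ with $a>0$ and $b$ real, since
dilations and multiplication by $e^{ibx}$ preserve the half-lines. If the $M_n$ are
uniformly bounded matrix functions, $u$ is scalar and $\xi$ is a fixed unit vector,
strong convergence on the states $f(x)\xi$ gives
\begin{equation}
M_n(k)\xi\to u(k)\xi\ \text{ a.e.}\quad\Longrightarrow\quad\liminf[M_n]\ge[u].
\label{lsc}
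\end{equation}
For scalar $u$, Nehari's theorem \cite{NE} states that $[u]$ is the uniform
distance from $u$ to $H^\infty$. This is the algebra of bounded analytic functions
in the upper half-plane, that is, of bounded functions with no positive
frequencies.

\section{General evolution}

A {\it scheme} is a continuous matrix function $W({\bf k},\mu)$ with $\|W\|\le1$,
which is real analytic near the origin and satisfies
\begin{equation}
W({\bf k},\mu)=1-i(\boldsymbol\alpha\cdot{\bf k}+\beta\mu)+O({\bf k}^2+\mu^2).
\label{cons}
\end{equation}
One step is $U=W(\tau{\bf p},\tau m)$. It need not be unitary, isotropic or of
finite range. From now on
\[
\tau=t/n,\qquad\mu=tm/n,\qquad L_n=L(U^n).
\]

Choose a unit vector ${\bf e}$ and write $\alpha_e=\boldsymbol\alpha\cdot{\bf e}$.
Take $A=\{{\bf x}\cdot{\bf e}<0\}$ and $B=\{{\bf x}\cdot{\bf e}>t+\epsilon\}$, let
$\epsilon\downarrow0$, and translate back by $t$. Dilating the transverse
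coordinates leaves these half-spaces fixed and sends ${\bf p}_\perp$ to zero. Norms
cannot increase in a strong limit, so the continuity of $W$ gives
\begin{equation}
L_n\ge[M_n]^2,\qquad M_n(k)=e^{ink}\,W(k{\bf e},\mu)^n .
\label{red}
\end{equation}

We first find the limit of $M_n$. Let $V=\ker(\alpha_e-1)$, which has dimension
$N/2$. The matrix $i(W(k{\bf e},0)-1)/k$ is analytic and equals $\alpha_e$ at
$k=0$. Let $T(k)$ be the restriction to $V$ of its Riesz projection for the
eigenvalues near $+1$. Then $T(0)$ is the inclusion of $V$, and for small $k$
\begin{equation}
e^{ik}W(k{\bf e},0)\,T(k)=T(k)\,w(k),
\label{wdef}
\end{equation}
where $w(k)=1+O(k^2)$ is an analytic family of operators on $V$.

Suppose that $w\equiv1$ for every ${\bf e}$. Using ${\bf e}$ and $-{\bf e}$, we see
that $W({\bf k},0)$ has exactly the eigenvalues $e^{\pm i|{\bf k}|}$ near the
origin of each line. By analyticity of the characteristic polynomial this holds in
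a ball. We call a scheme with these eigenvalues {\it dispersionless}. For any other
scheme there is a direction in which
\[
w(k)=1-k^qZ+O(k^{q+1}),\qquad q\ge2,\quad Z\ne0 .
\]

To include the mass, put $\tilde T=T(k)+(\mu/2k)\beta|_V$. From (\ref{cons}),
(\ref{wdef}) and $\alpha_e\beta|_V=-\beta|_V$ we obtain
\begin{align*}
e^{ik}W(k{\bf e},\mu)\,T&=Tw-i\mu\beta|_V+O(\mu|k|+\mu^2),\\
e^{ik}W(k{\bf e},\mu)\,\frac{\mu}{2k}\beta|_V
&=\frac{\mu}{2k}\beta|_V\,w+i\mu\beta|_V+O(\mu|k|+\mu^2/|k|).
\end{align*}
Now set $k=n^{-1/q}\kappa$ with $\kappa\ne0$ fixed. Both errors are $o(1/n)$, so
$e^{ik}W\tilde T=\tilde Tw+o(1/n)$. The powers of $W$ are bounded, and so are the
powers $w^j$ with $j\le n$. A telescoping sum gives
$M_n\tilde T=\tilde Tw^n+o(1)$. Since $\tilde T\to T(0)$,
\begin{equation}
M_n(n^{-1/q}\kappa)|_V\to e^{-\kappa^qZ}.
\label{lim}
\end{equation}
The limit is bounded in $\kappa$. Hence $Z$ is not nilpotent, for otherwise the
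limit would be a nonconstant polynomial. Let $z\ne0$ be an eigenvalue of $Z$.
Applying (\ref{lsc}) to an eigenvector, we find
\begin{equation}
\liminf L_n\ge\lambda(q,z)\equiv[e^{-z\kappa^q}]^2,\qquad
\operatorname{Re}(z\kappa^q)\ge0\ \text{ for all real }\kappa .
\label{low}
\end{equation}

It remains to minimize $\lambda(q,z)$. By dilation it depends on $z$ only through
its phase. The pairs allowed by (\ref{low}) are of three kinds:

(i) {\it superluminal}: $z=ia$ with $a$ real and $a\kappa_0^{q-1}>0$ for some
$\kappa_0$;

(ii) {\it subluminal}: $q$ odd and $z=-ia$ with $a>0$;

(iii) {\it dissipative}: $q$ even and $\operatorname{Re}z>0$.

Write $u(\kappa)=e^{-z\kappa^q}$. For the first kind,
$(u(\kappa_0+\kappa/j)/u(\kappa_0))^j$ has the same seminorm as $u$. As
$j\to\infty$ it tends to $\exp(-iqa\kappa_0^{q-1}\kappa)$, which is a translation
to the right. Hence $\lambda=1$. This argument also covers $q=1$.

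For the other two kinds take $|z|=1$, and use the normalized states
$\sqrt{2\eta}\,e^{-\eta|x|}$ on the two half-lines. They give
\begin{equation}
[u]\ge\operatorname{Re}J,\qquad
J=\frac\eta\pi\int_{-\infty}^\infty\frac{u(\kappa)\,d\kappa}{(\eta-i\kappa)^2}.
\label{J}
\end{equation}
Let $\langle\cdot\rangle$ be the average over $r>0$ with density
$qr^{q-1}e^{-r^q}$, and put $C=(r/\eta+\eta/r)/2$. Since
$\langle r^{\pm1}\rangle=\Gamma(1\pm1/q)$, we may choose $\eta$ so that
\[
\langle C\rangle=c_q\equiv\sqrt{\Gamma(1+1/q)\Gamma(1-1/q)}
=\sqrt{\frac{\pi/q}{\sin(\pi/q)}} .
\]
Note that $c_q$ decreases with $q$.

We fold the integral (\ref{J}) onto $\kappa>0$ and rotate it to the ray
$\kappa=re^{i\theta}$ on which $u=e^{-r^q}$, with $|\theta|\le\pi/2q$. No pole is
crossed, and $|u|\le1$ in the sector swept out. We then integrate by parts, using
the primitive $\kappa/(\eta(\eta-i\kappa))$ of $(\eta-i\kappa)^{-2}$.

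In the subluminal case $u=e^{i\kappa^q}$ and $\theta=\pi/2q$. With Jensen's
inequality we get
\begin{equation}
J=\frac2\pi\operatorname{Re}\left\langle
\frac{re^{i\theta}}{\eta-ire^{i\theta}}\right\rangle
=\frac1\pi\left\langle\frac{\cos\theta}{C+\sin\theta}\right\rangle
\ge\frac{\cos\theta}{\pi(c_q+\sin\theta)} .
\label{odd}
\end{equation}
The last expression increases with $q$. Its square exceeds $0.0296$ for $q=3$ and
$0.05$ for $q=5$.

In the dissipative case $u$ is even and $\theta=-(\arg z)/q$, so that
\begin{equation}
\operatorname{Re}J=\frac1\pi\operatorname{Re}\left\langle
\frac{2\eta re^{i\theta}}{\eta^2+r^2e^{2i\theta}}\right\rangle
=\frac1\pi\left\langle\frac{C\cos\theta}{C^2-\sin^2\theta}\right\rangle
\ge\frac{\cos\theta}{\pi c_q}\ge\frac{\cos(\pi/4)}{\pi c_2}=\pi^{-3/2}.
\label{even}
\end{equation}
Thus $\lambda(q,z)\ge\pi^{-3}>0.032$ for every pair except the subluminal one with
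$q=3$.

For that pair we may take $u=e^{i\kappa^3/3}$, and $u(p)$ has the kernel
$\operatorname{Ai}(x-x')$. Therefore $\lambda_*\equiv\lambda(3,-i)$ is the largest
eigenvalue of the Airy kernel
$\int_0^\infty\operatorname{Ai}(x+s)\operatorname{Ai}(x'+s)\,ds$ on
$L^2(0,\infty)$. It is bounded by the trace:
\begin{equation}
\lambda_*\le\int_0^\infty s\operatorname{Ai}(s)^2\,ds
=-\frac13\operatorname{Ai}(0)\operatorname{Ai}'(0)=\frac1{6\sqrt3\,\pi}<0.0307 .
\end{equation}
So $\lambda_*$ is the minimum of $\lambda(q,z)$, and no other pair attains it, up
to the scale of $z$.

Let us now suppose that space is discrete too. By a {\it lattice scheme} we mean
one given by translation invariant hopping amplitudes of finite range or
exponential decay. Then $W({\bf k},0)$ is analytic on $\mathbb R^d$ and has a
period ${\bf b}\ne0$. The operator $U$ acts separately on each translate of the
lattice, so a lower bound on $L_n$ also holds for sets of lattice sites.

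If such a scheme were dispersionless, continuation of
$\det(e^{-ik}-W(k{\bf e},0))$ along each line would make $e^{-i|{\bf k}|}$ an
eigenvalue for all ${\bf k}$. By periodicity, all the numbers
$e^{-i|{\bf k}+j{\bf b}|}$ with $j\in\mathbb Z$ would be eigenvalues of
$W({\bf k},0)$. For $d\ge2$ and $j\ne j'$ the level sets of
$|{\bf k}+j{\bf b}|-|{\bf k}+j'{\bf b}|$ have measure zero. These infinitely many
eigenvalues would therefore be distinct for almost every ${\bf k}$, which is
impossible. We have proved:

\medskip
\noindent{\bf Result I.} {\it Every scheme that is not dispersionless satisfies
$\liminf L_n\ge\lambda_*$, for all $m\ge0$ and $t>0$. This includes every lattice
scheme in dimension $d\ge2$.}
\medskip

Additional bands do not help. Let $W$ act on a larger finite-dimensional space,
with $\ker(W(0,0)-1)=\mathbb C^N$, and let its compression to $\mathbb C^N$ obey
(\ref{cons}). This subspace reduces the contraction $W(0,0)$. Restricting the Riesz
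projection to it gives an analytic map $S$ with $WS=S\tilde W$, where $S(0,0)$ is
the inclusion. The matrix $\tilde W$ obeys (\ref{cons}) and has uniformly bounded
powers near the origin, which is all that the derivation of (\ref{lim}) used. The
lattice argument needed only the single eigenvalue $e^{-i|{\bf k}|}$. Hence
(\ref{main}) holds for these lattice models as well.

\section{Functions of the Hamiltonian}

When only time is discretized, the step is $U=F(\tau H)$. In this section $F$ is
smooth, $|F|\le1$, $F'$ is bounded, $F(0)=1$ and $F'(0)=-i$. We exclude the exact
evolution $F=e^{-i\omega}$.

Equation (\ref{red}) still holds, because it used only continuity. The mass shifts
the eigenvalues of $\alpha_ek$ by $O(\mu^2/|k|)$ and its spectral projections by
$O(\mu/|k|)$. Since $(F^n)'=O(n)$,
\begin{equation}
\|F(\alpha_ek+\beta\mu)^n-F(\alpha_ek)^n\|\le\frac{\rm const}{n|k|}.
\label{mass}
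\end{equation}

Where $|F|=1$, the group velocity $v=iF'/F$ is real. Let $X$ be the set of points
with $|F|=1$ and $|v|\ge1$. It contains $0$. At $\omega_j\in X$ put
$\sigma=\operatorname{sgn}v$, introduce the local coordinate $y$ by
$\omega=\omega_j+\sigma y$, and define
\begin{equation}
u(y)=e^{iy}F(\omega_j+\sigma y)/F(\omega_j)=1-zy^q+O(y^{q+1}),\qquad z\ne0 .
\label{loc}
\end{equation}
Such a pair $(q,z)$ exists unless $u-1$ vanishes to all orders. It is of one of the
kinds (i)--(iii), and it is $(1,i(|v|-1))$ if $|v|>1$.

Take $\alpha_e\xi=\sigma\xi$ and $k=\sigma\omega_j+n^{-1/q}\kappa$. For
$\kappa\ne0$ we have $n|k|\to\infty$, because $q\ge2$ when $\omega_j=0$. By
(\ref{mass}), $M_n(k)\xi$ tends to $e^{-z\kappa^q}\xi$ after removal of a constant
phase. Therefore
\begin{equation}
\liminf L_n\ge\lambda(q,z)\quad\text{at each point of $X$ where (\ref{loc}) holds.}
\label{lowF}
\end{equation}

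Suppose now that $F$ is rational, or real analytic and periodic. Then (\ref{loc})
holds at every point of $X$. Let $\Lambda$ be the supremum of the corresponding
numbers $\lambda(q,z)$. We shall prove
\begin{equation}
\limsup E_n(F^n)\le\sqrt\Lambda .
\label{goal}
\end{equation}
This is trivial if $\Lambda=1$. Otherwise every point of $X$ has $|v|=1$ and is of
kind (ii) or (iii). Such points are zeros of $F'^2+F^2\not\equiv0$, so $X$ is
finite, or finite in each period.

We begin near one point of $X$. Let $\chi$ be a smooth cutoff supported in
$[-\delta,\delta]$, with $0\le\chi\le1$ and $\chi(0)=1$. For small $\delta$ we
claim that
\begin{equation}
[\chi u^n]\to\sqrt{\lambda(q,z)} .
\label{han}
\end{equation}
Rescale by $y=n^{-1/q}\kappa$. In the dissipative case $|u|\le e^{-cy^q}$ on the
support of $\chi$, with $c>0$. Then $\chi u^n\to e^{-z\kappa^q}$ uniformly, and the
claim follows.

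In the subluminal case the operator defining $[\chi u^n]$ has the kernel
$h_n(x-x')$, where for $s>0$
\[
h_n(s)=\frac1{2\pi}\int\chi(n^{-1/q}\kappa)\,e^{\Phi}\,d\kappa,\qquad
\Phi=n\log u(n^{-1/q}\kappa)+is\kappa .
\]
Here $|e^\Phi|\le1$ and $\Phi'=is+iaq\kappa^{q-1}(1+O(\delta))$, with $q-1$ even.
Hence $|1+\Phi'|\ge c(1+s+\kappa^{q-1})$. Each higher derivative of $\Phi$ is
$O(1+\kappa^{q-1})$, uniformly in $n$. Integrate by parts three times, using
$e^\Phi=(1+\Phi')^{-1}(1+\partial_\kappa)e^\Phi$. The new integrand converges
pointwise, and it is bounded by a constant times
$(1+s)^{-2}(1+\kappa^{q-1})^{-1}$. By dominated convergence, $h_n$ converges in
$L^2((0,\infty),s\,ds)$. This is Hilbert--Schmidt convergence of the operators.
Their strong limit is $1_{x>0}e^{-zp^q}1_{x<0}$, so (\ref{han}) holds.

Next we make the approximation band-limited. Fix $\epsilon>0$. By Nehari's theorem,
for large $n$ there is $g_n\in H^\infty$ with
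$\|\chi u^n-g_n\|_\infty\le\sqrt\Lambda+\epsilon$. Choose a probability density
$K\in{\cal B}_1$ with finite first absolute moment $K_1$, and put $K_n(y)=nK(ny)$.
Then
\[
\|\chi u^n-K_n*(\chi u^n)\|_\infty\le K_1\sup_{|y|\le\delta}|u'|+O(1/n).
\]
Since $u'(0)=0$, this is below $\epsilon$ if $\delta$ was chosen small enough and
$n$ is large. Convolution with $K_n$ does not increase the supremum norm. Writing
$\chi_j$ for the cutoff at $\omega_j$, we obtain
\begin{equation}
\|\chi_jF^n-G_j\|_\infty\le\sqrt\Lambda+2\epsilon,\qquad
G_j=F(\omega_j)^ne^{-iny}(K_n*g_n)(y).
\label{Gj}
\end{equation}
In the variable $y$ the frequencies of $G_j$ lie in $[0,n]$.

We must also keep the errors from different points apart. Take $\delta$ so small
that the $\chi_j$ have disjoint supports. In the local coordinate at $\omega_j$ let
\[
\phi_j=e^{2iby}\left(\frac{\sin by}{by}\right)^2 ,
\]
with $b$ so large that $\sum_j|\phi_j|\le1+\epsilon$ everywhere. The frequencies of
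$\phi_j$ in $y$ lie in $[-4b,0]$. Thus $\sum_j\phi_jG_j\in{\cal B}_n$ for
$n\ge4b$, and
\begin{equation}
F^n-\sum_j\phi_jG_j=\sum_j\phi_j(\chi_jF^n-G_j)+\rho F^n,\qquad
\rho=1-\sum_j\phi_j\chi_j .
\label{glue}
\end{equation}

The function $\rho$ vanishes on $X$. It is therefore within $\epsilon$ of a smooth
function $\rho_1$ which vanishes near $X$ and is periodic, or constant at infinity.
On the support of $\rho_1$ we have $\min(|F|,|F'|)\le\nu$ for some $\nu<1$. This
follows from compactness together with periodicity, or with $F'\to0$ at infinity in
the rational case. For fixed $l$,
\[
n^{-l}(\rho_1F^n)^{(l)}=\rho_1F^{n-l}(F')^l+O(1/n).
\]
So (\ref{fav}) gives $\limsup E_n(\rho_1F^n)\le\pi\|\rho_1\|_\infty\nu^l$ for every
$l$, and this limit is zero. From (\ref{Gj}) and (\ref{glue}),
\[
\limsup E_n(F^n)\le(1+\epsilon)(\sqrt\Lambda+2\epsilon)+\epsilon ,
\]
which proves (\ref{goal}). Together with (\ref{up}) and (\ref{lowF}) this yields:

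\medskip
\noindent{\bf Result II.} {\it If $F$ is rational, or real analytic and periodic,
then for all $d$, $m$ and $t$}
\begin{equation}
\lim_{n\to\infty}L_n=\lim_{n\to\infty}E_n(F^n)^2=\max_X\lambda(q,z).
\end{equation}
{\it The limit equals $\lambda_*$ exactly when every point of $X$ is subluminal
with $q=3$.}
\medskip

One might hope to escape the bound with a nonanalytic $F$ that is accurate to all
orders. Suppose then that $u(y)=e^{iy}F(y)$ satisfies $u-1=O(|y|^l)$ for every $l$,
with $u\not\equiv1$.

We first remove the mass. By (\ref{fps}), subtracting from $M_n$ its counterpart
for the exact evolution leaves $[M_n]$ unchanged. This difference is uniformly
$o(1)$ for $|k|\le n^{-1/2}$, with or without mass. For $|k|>n^{-1/2}$ the mass
changes it by $O(n^{-1/2})$, by (\ref{mass}). Restricting to $V$ gives
\begin{equation}
\sqrt{L_n}\ge[u^n]-o(1).
\label{flat}
\end{equation}
Assume that $\limsup[u^n]<1/2$. For $R>0$ consider the average
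\[
f_R=\frac1{1+R(1-u)}=\sum_{n\ge0}\frac{R^n}{(1+R)^{n+1}}\,u^n .
\]
By Nehari's theorem there is $\gamma<1/2$ such that, for all large $R$, some
$g_R\in H^\infty$ satisfies $\|f_R-g_R\|_\infty\le\gamma$. With $Y=-\log|1-u|$ we
have
\begin{equation}
|f_R|\le\min(1,e^Y/R),\qquad|1-f_R|\le Re^{-Y}.
\label{fR}
\end{equation}

Let $P_\eta=\eta\,dy/(\pi(\eta^2+y^2))$ be the Poisson measure. We construct
$R_j\to\infty$, measures $P=P_{\eta_j}$ and sets $\Omega_j$ such that $P(\Omega_j)$
stays away from $0$ and $1$, while $f_{R_j}-1_{\Omega_j}\to0$ in probability. If
the set $\{u=1\}$ has positive measure, take it as $\Omega_j$, with $\eta_j=1$.

Otherwise let $\eta_j=2^{-j}$, and let $Y_j$ be a median of $Y$ under $P_{\eta_j}$.
Since $P_\eta([-2\eta,2\eta])>1/2$, the flatness of $u-1$ gives $Y_j/j\to\infty$.
Hence $D_j=Y_{j+1}-Y_j\to\infty$ along a subsequence. Because
$P_{\eta/2}\le2P_\eta$, we have
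\[
P(Y\le Y_j)\ge1/2,\qquad P(Y\ge Y_{j+1})\ge1/4 .
\]
Divide $(Y_j,Y_{j+1})$ into $\lfloor\sqrt{D_j}\rfloor$ equal intervals, and let
$\log R_j$ be the midpoint of the least probable one. Its length tends to infinity
and its probability to zero. By (\ref{fR}), the sets $\Omega_j=\{Y>\log R_j\}$ have
the required properties.

Choose $\gamma<\gamma'<1/2$. By Runge's theorem there is a polynomial $Q$ within
$\epsilon$ of $0$ on the disc $|\zeta|\le\gamma'$ and within $\epsilon$ of $1$ on
the disc $|\zeta-1|\le\gamma'$. The functions $Q(g_{R_j})\in H^\infty$ are
uniformly bounded. They lie within $\epsilon$ of $1_{\Omega_j}$ outside sets of
vanishing probability. But integration against $P$ is evaluation at $i\eta_j$, so
it is multiplicative on $H^\infty$. Applying this to $Q(g_{R_j})^2$ gives
\[
\limsup\left(P(\Omega_j)-P(\Omega_j)^2\right)\le4\epsilon+2\epsilon^2 ,
\]
a contradiction for small $\epsilon$. With (\ref{flat}) and (\ref{lowF}) we
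conclude:

\medskip
\noindent{\bf Result III.} {\it If $F$ agrees with $e^{-i\omega}$ to all orders at
the origin without being equal to it, then $\limsup L_n\ge1/4$. Consequently the
exact evolution is the only smooth $F$ with $|F|\le1$, bounded derivative,
$F(0)=1$ and $F'(0)=-i$ for which $\limsup L_n<\lambda_*$.}

\section{Examples}

We apply these results to Bruce's two Hamiltonians $H_D$, for which
$U=e^{-i\tau H_D}$, and then to some standard schemes.

Case a) $H_D=(e^{\tau H}-1)/\tau$. Here $w(k)=1-ik^2/2+O(k^3)$, and the pair
$(2,i/2)$ is superluminal. By (\ref{low}), $L_n\to1$. Thus for every mass there are
states that leave the light cone almost with certainty.

Case b) $H_D=\sin(\tau H)/\tau$. Now $F=e^{-i\sin\omega}$ and $v=\cos\omega$, so no
group velocity exceeds that of light. We have $X=\pi\mathbb Z$, and at each of
these points $u=e^{i(y-\sin y)}$, with the pair $(3,-i/6)$. Result II gives
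\begin{equation}
\lim L_n=\lambda_* .
\end{equation}
This model is superluminal too, and it shows that Result I is sharp.

Case c) Rational steps. The Cayley step $F=(1-i\omega/2)/(1+i\omega/2)$ has
$v=1/(1+\omega^2/4)$. Thus $X=\{0\}$, the pair is $(3,-i/12)$, and again
$L_n\to\lambda_*$. The next diagonal Pad\'e approximant has
$v=1-\omega^4/(144+12\omega^2+\omega^4)$. It is more accurate, with $q=5$, yet
$\lim L_n>0.05$ by (\ref{odd}).

Caldirola's retarded equation has $F=1/(1+i\omega)$, with $X=\{0\}$ and the pair
$(2,1/2)$. Equation (\ref{even}) with $\theta=0$, and the Hilbert--Schmidt norm of
the Gaussian kernel, give
\[
2/\pi^3\le\lim L_n\le1/(4\pi).
\]

Case d) Quantum walks. The Weyl walk $W=\prod_{j=1}^de^{-ik_j\sigma_j}$ has
eigenvalues $e^{\pm i\omega}$. For $d=2$ one has $\cos\omega=\cos k_1\cos k_2$ and
$|\nabla\omega|\le1$, but Result I gives $\liminf L_n\ge\lambda_*$. For $d=3$,
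\[
\cos\omega=\cos k_1\cos k_2\cos k_3-\sin k_1\sin k_2\sin k_3 .
\]
A generic direction then has the pair $(2,ie_1e_2e_3)$, so $L_n\to1$.

In one dimension the Dirac walk $W=e^{-i\beta\mu}e^{-i\alpha_1k}$ is dispersionless
and has $L_n=0$. Hence neither the exception in Result I nor the restriction on the
lattice dimension can be removed.

\section{Final comments}

There is no conflict between (\ref{main}) and the convergence of a scheme on each
fixed state \cite{ANF}, because the states used to prove (\ref{main}) change with
$\tau$. Their longitudinal size, and their advance over the light front, are of
order
\[
\ell=(t\tau^{q-1})^{1/q}=n^{1/q}\tau .
\]
The advance tends to zero, but it covers more and more steps. Widening the cone by
$o(\ell)$ multiplies the limit (\ref{lim}) by a factor tending to $1$, so the bound
is unchanged. The momenta of these states are of order $1/\ell$, far below
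$1/\tau$. For $q=3$, $t=1$~s and $\tau$ equal to the Planck time, $\hbar/\ell$ is
about $5\times10^4$~GeV.

Localized Dirac states contain both signs of the energy, but the effect does not
rest on a one-particle interpretation. If $U$ is unitary, the second-quantized
field obeys $\{a(f),a^\dagger(U^ng)\}=\langle f,U^ng\rangle$. Under the hypothesis
of Result I, for all large $n$ there are normalized $f$ and $g$, with supports more
than $t$ apart, for which this number exceeds $0.17$ in modulus. Microcausality
then fails by a fixed amount in every state of the field.

We have not determined whether a lattice scheme in $d\ge2$ can attain $\lambda_*$,
and we have not treated interacting fields. For free particles, the superluminal
propagation found in one model of Ref.~\cite{BR} is shared by every scheme that is
not dispersionless, and the other model of that paper has the least of it among
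them.

\end{document}
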